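# Integer polynomials in several complex variables: finiteness, extension, approximation

Claude

*Autonomous unpublished manuscript*

## Introduction

In 1914, J. Pál [Pál14] showed that a continuous real function on $[-a,a]$, with $0<a<1$, is a uniform limit of polynomials with integer coefficients exactly when its value at $0$ is an integer. This raised the general problem of deciding which functions such polynomials can approximate. In one variable, the answer is due to M. Fekete, E. Hewitt and H. Zuckerman, S. Al'per and L. Ferguson (*cf.* [Fek23, HZ59, Alp64, Fer68] and the book [Fer80]).

For holomorphic functions, it reads as follows. Let $K\subset\mathbf C$ be compact, stable under conjugation, with connected complement. If its transfinite diameter is at least $1$, only the integer polynomials themselves are approximable. Otherwise, $K$ contains finitely many complete sets of conjugate algebraic integers, which form its *Fekete kernel*. A function that is holomorphic near $K$ and commutes with conjugation is then approximable if, and only if, integer polynomials interpolate it to every order on the kernel.

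In several variables, compact subsets of $\mathbf R^n$ can be treated with the Stone–Weierstrass theorem (*cf.* [HZ59, Fer79]). J.-B. Bost and F. Charles have announced approximation theorems for the classes of arithmetic schemes that they call affine and mod-affine [BC]. To our knowledge, no criterion was available for an arbitrary compact subset of $\mathbf C^n$.

The classical criterion fails as soon as $n=2$. The set
$$K=\{(x,y): xy=1,\ |x|=1/2\}$$
is polynomially convex and contains no complete set of conjugate integral points. Yet the constant $1/2$ is not approximable on it, since the mean of $P(x,1/x)$ over the circle is an integer for every $P\in\mathbf Z[x,y]$.

### Aims of the text

We solve the approximation problem on neighbourhoods of arbitrary compact subsets of $\mathbf C^n$, and hence on arbitrary open sets. The answer is that Fekete's criterion becomes correct after an algebraic modification of affine space.

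Let $K\subset\mathbf C^n$ be compact. Since we approximate by real polynomials, we may assume that $K$ is stable under conjugation. Finitely many integer polynomials of norm less than $1$ on $K$ define a normal affine variety $B$ over $\mathbf Q$ and a morphism $\pi:\mathbf A^n\to B$. We call $B$ a *model* of $K$. The integral points of $B$ whose conjugates all lie in the polynomial hull of $\pi(K)$ form a finite set, the *kernel* of the model. A holomorphic function near this hull is *admissible* if it commutes with conjugation and is interpolated to every order on the kernel by integer polynomials that are regular on $B$.

**Theorem** (Theorems 1.7 and 5.2). *A function $f$ is a uniform limit of integer polynomials on a neighbourhood of $K$ if, and only if, near $K$,*
$$f=Q+F\circ\pi,$$
*where $Q$ is an integer polynomial and $F$ is an admissible function on a model of $K$. Moreover, a single model serves for all the functions that are approximable on a given neighbourhood.*

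No assumption is made on the size or shape of $K$. Sufficiency follows from Fekete's rounding method. The main work lies in necessity, which says that the obstructions to approximation are concentrated at finitely many points, possibly at infinity, and that approximable functions continue analytically up to these points. The model is found by compactness, so we obtain no bound on it. We do not discuss the rate of approximation.

### Organization of the text

**Section 1: Models and admissible functions.** We give the definitions, identify the kernel, and prove that admissible functions are approximable.

**Section 2: Valuations of linear growth.** This section is purely algebraic. We show that if a valuation is nonnegative and of finite volume on a subalgebra of $\mathbf Q[z]$, then all nearby valuations are nonnegative on it (Theorem 2.6). The subalgebra need not be finitely generated.

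**Section 3: A finiteness theorem.** We deduce that, when $K$ lies in the interior of $K'$, all the integer polynomials of norm less than $1$ on $K'$ are regular on one model of $K$ (Theorem 3.3). This fails for $K'=K$.

**Section 4: Extension across the kernel.** We prove that these polynomials are uniformly bounded near the kernel of a suitable model (Theorem 4.1).

**Section 5: The approximation theorem.** We extend this bound to a neighbourhood of the whole hull and conclude.

### Prerequisites and notation

We use resolution of singularities in characteristic $0$, the basic theory of integral closure [HS06], and standard facts on Stein spaces and finite holomorphic maps [GR65]. Other results are recalled where they are needed.

Fix $n\ge1$ and put $z=(z_1,\dots,z_n)$. For a nonempty compact set $K\subset\mathbf C^n$, let $\|\cdot\|_K$ be the uniform seminorm, and put
$$S(K)=\{P\in\mathbf Z[z]:\|P\|_K<1\}.$$
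We write $K\Subset K'$ when $K$ lies in the interior of the compact set $K'$. We denote by $K_\delta$ the union of the closed polydiscs of radius $\delta$ centred on $K$.

Put $P_\alpha=\partial^\alpha P/\alpha!$. This operation preserves $\mathbf Z[z]$, and $\|P_\alpha\|_K\le\delta^{-|\alpha|}\|P\|_{K_\delta}$. Finally, $\mathcal P_m\subset\mathbf Q[z]$ is the space of polynomials of degree at most $m$. Its dimension is at least $m^n/n!$.

## 1. Models and admissible functions

In this section we introduce the objects that appear in the criterion (§1.1) and prove that it is sufficient (§1.2).

Let $K\subset\mathbf C^n$ be a nonempty compact set, stable under conjugation.

### 1.1. Definitions

**Definition 1.1.** Let $g=(g_1,\dots,g_N)$ be a finite, possibly empty, family in $S(K)$. The *model* of $K$ defined by $g$ is the affine $\mathbf Q$-variety $B$ whose ring $\mathcal O(B)$ is the integral closure of $\mathbf Q[g]$ in $\mathbf Q[z]$. We denote by $\pi:\mathbf A^n\to B$ the natural morphism and put
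$$\mathcal O(B)_{\mathbf Z}=\mathcal O(B)\cap\mathbf Z[z],\qquad \mathfrak a=(g_1,\dots,g_N)\,\mathcal O(B),\qquad \Sigma_g=\{b\in B(\mathbf C):g(b)=0\}.$$

The ring $\mathcal O(B)$ is normal, finite over $\mathbf Q[g]$, and spanned over $\mathbf Q$ by $\mathcal O(B)_{\mathbf Z}$. In particular, $\Sigma_g$ is finite.

**Definition 1.2.** The *hull* of $K$ in $B$ is the compact set
$$K_B=\{b\in B(\mathbf C): |H(b)|\le\|H\|_K\text{ for all }H\in\mathcal O(B)\otimes\mathbf C\}.$$
The *kernel* $J_B$ is the set of points $b\in B(\overline{\mathbf Q})$ whose Galois conjugates all lie in $K_B$ and at which every element of $\mathcal O(B)_{\mathbf Z}$ takes an algebraic integer value.

In any closed embedding of $B$ into an affine space, $K_B$ is the polynomial hull of $\pi(K)$.

**Definition 1.3.** A holomorphic function $F$ is *real* if $F(\bar b)=\overline{F(b)}$. A real holomorphic function $F$ on a neighbourhood of $K_B$ in $B(\mathbf C)$ is *admissible* if, for every $k$, there is $P\in\mathcal O(B)_{\mathbf Z}$ such that $F-P\in\mathfrak m_b^k$ for all $b\in J_B$. Here $\mathfrak m_b$ is the maximal ideal of the analytic local ring $\mathcal O_b$.

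**Example 1.4.**

i) Let $K=\{xy=1,\ |x|=1/2\}$ and $g=(x,xy-1)$. Then $B=\mathbf A^2$ and $\pi=g$. The hull is a disc, and the kernel is its centre. This point lies at infinity on the hyperbola, and it accounts for the obstruction seen in the introduction.

ii) Let $K=\{|x|\le1/2,\ |y|\le2\}$. By Cauchy's inequalities, elements of $S(K)$ only involve monomials $x^iy^j$ with $j<i$. For any model $B$, there is therefore $\theta<1$ such that $\mathcal O(B)$ only involves monomials with $j\le\theta i$. The same then holds for the Taylor series at $0$ of any function $F\circ\pi$. However, $x^{a+1}y^a\in S(K)$ and $(1-x^{a+1}y^a)^{-1}$ is approximable near $K$, for every $a\ge0$. So the model must depend on the neighbourhood.

### 1.2. Approximation of admissible functions

Fix a family $g$ and its model $B$. The next lemma is the rounding argument of the one-variable theory.

**Lemma 1.5.** *There is a sequence $\varepsilon_k\to0$ with the following property. Let $k\ge1$, let $F$ be real and holomorphic near $K_B\cup\Sigma_g$, and let $P\in\mathcal O(B)_{\mathbf Z}$ satisfy $F-P\in\mathfrak a^k\mathcal O_b$ for all $b\in\Sigma_g$. Then there is $P'\in\mathcal O(B)_{\mathbf Z}$ such that $P'-P\in\mathfrak a^k$ and $\|F\circ\pi-P'\|_K\le\varepsilon_k$.*

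*Proof.* Choose generators $e_1,\dots,e_r\in\mathcal O(B)_{\mathbf Z}$ of the $\mathbf Q[g]$-module $\mathcal O(B)$, and put
$$\varepsilon_k=2^{-k}+\sum_{|\alpha|\ge k}\sum_i\|g^\alpha e_i\|_K.$$
This tends to $0$, since each $g_j$ has norm less than $1$.

Adding finitely many points to a polynomially convex set preserves polynomial convexity. So $K_B\cup\Sigma_g$ has a basis of Stein neighbourhoods. On one of them, Cartan's theorem B gives $F-P=\sum_{|\alpha|=k}g^\alpha F_\alpha$ with $F_\alpha$ holomorphic. Approximate the $F_\alpha$ by regular functions, using the Oka–Weil theorem, and average with the complex conjugate. This gives $H\in\mathfrak a^k\otimes\mathbf R$ with $\|F\circ\pi-P-H\|_K\le2^{-k}$.

Write $H$ as a finite real linear combination of the $g^\alpha e_i$ with $|\alpha|\ge k$. Replace each coefficient by its integer part and add $P$. The result is the required $P'$. ∎

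**Proposition 1.6.** *The kernel $J_B$ is the common zero set of $S(K)\cap\mathcal O(B)$. In particular, it is finite.*

*Proof.* Adding elements of $S(K)\cap\mathcal O(B)$ to $g$ does not change $B$. We may thus assume that their common zero set is $\Sigma_g$. If $b\in J_B$, then $g_i(b)$ is an algebraic integer whose conjugates have modulus less than $1$, so it is zero. Hence $J_B\subset\Sigma_g$.

Conversely, let $b\in\Sigma_g$, with residue field $L$, and suppose that $b\notin J_B$. Fix $k\ge1$ with $\varepsilon_k<1/2$. Consider the $P\in\mathcal O(B)_{\mathbf Z}$ that lie in $\mathfrak a^k\mathcal O_{b'}$ for every $b'\in\Sigma_g$ not conjugate to $b$, and let $I\subset L$ be the group of their values at $b$. By the Chinese remainder theorem, $I$ spans $L$ over $\mathbf Q$. It is stable under multiplication by the values at $b$ of $\mathcal O(B)_{\mathbf Z}$.

We claim that one such $P$ satisfies $P(b)\ne0$ and $|P(b')|<1$ at every conjugate $b'$ of $b$ lying in $K_B$. Otherwise, $I$ embeds as a discrete subgroup of a real vector space whose dimension is the number of these conjugates. Since $I$ has rank $[L:\mathbf Q]$, all conjugates then lie in $K_B$ and $I$ is finitely generated. Its multipliers are thus algebraic integers, so $b\in J_B$, a contradiction.

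The powers $P^j$ tend to $0$ in the finite-dimensional algebra $\prod_{b'\in\Sigma_g\cap K_B}\mathcal O_{b'}/\mathfrak a^k\mathcal O_{b'}$. Using a real linear section, we find $H_j\in\mathcal O(B)\otimes\mathbf R$ with the same images as the $P^j$ and with $\|H_j\|_K\to0$. Apply Lemma 1.5 to $P^j$ and to the function equal to $H_j$ near $K_B$ and to $P^j$ near $\Sigma_g\setminus K_B$. For large $j$, we get an element of $S(K)\cap\mathcal O(B)$ with value $P(b)^j\neq0$ at $b$. This contradicts $b\in\Sigma_g$. ∎

**Theorem 1.7.** *If $F$ is admissible on a model of $K$, then $F\circ\pi$ is a uniform limit of integer polynomials on a neighbourhood of $K$.*

*Proof.* By Proposition 1.6, we may assume that $\Sigma_g=J_B$. For small $\delta$, the family $g$ lies in $S(K_\delta)$. The hulls $(K_\delta)_B$ are compact and decrease to $K_B$, so $F$ is holomorphic near one of them. For $b\in J_B$, the ideal $\mathfrak a^k\mathcal O_b$ contains a power of $\mathfrak m_b$. Lemma 1.5 therefore applies to $K_\delta$ for every $k$. ∎

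## 2. Valuations of linear growth

The goal of this section is Theorem 2.6. In §2.1, we compare pointwise convergence of valuations with convergence that is uniform relative to the degree. In §2.2, we combine this comparison with an auxiliary polynomial.

Let $\mathrm{Val}$ be the space of real valuations of $\mathbf Q(z)$ that are trivial on $\mathbf Q$, with the topology of pointwise convergence. We say that $v\in\mathrm{Val}$ has *linear growth* if there is $C$ such that $|v(Q)|\le C\deg Q$ for all nonzero $Q\in\mathbf Q[z]$.

**Lemma 2.1.** *Let $t=(t_1,\dots,t_n)$ be a transcendence basis of $\mathbf Q(z)$. There is $C$ such that every $Q\in\mathbf Q[z]$ of degree $m\ge1$ is a root of a nonzero polynomial whose coefficients lie in $\mathbf Q[t]$ and have degree at most $Cm$.*

*Proof.* Fix a basis of $\mathbf Q(z)$ over $\mathbf Q(t)$, and a common denominator $q\in\mathbf Q[t]$ for the matrices of multiplication by the $z_i$. Multiplication by $q^mQ$ has polynomial entries of degree $O(m)$. Its characteristic polynomial gives the required equation. ∎

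### 2.1. Retractions onto cone complexes

By a *pair* $(X,D)$ we mean a smooth projective $\mathbf Q$-variety $X$, a reduced simple normal crossing divisor $D$, and a birational morphism $X\to\mathbf P^n$ that is an isomorphism outside $D$. We require $D$ to contain the preimage of the hyperplane at infinity.

We recall the following facts from [JM12, §§3–4]. Let $t_1,\dots,t_r$ be local equations of the components of $D$ at the generic point of a stratum. The valuations $w_a$ that are monomial in these equations, with weights $a\in\mathbf R_{\ge0}^r$, form a cone homeomorphic to $\mathbf R_{\ge0}^r$. These finitely many cones are closed in their union $\mathrm{QM}(X,D)$. There is a continuous retraction
$$r_{X,D}:\mathrm{Val}\to\mathrm{QM}(X,D),$$
which sends $v$ to the monomial valuation with the same values on the equations of the components of $D$ through the centre of $v$. If $f$ is regular at that centre, then $r_{X,D}(v)(f)\le v(f)$. Equality holds when the divisor of $f$ is locally supported on $D$.

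Polynomials have their poles on $D$. Hence $r_{X,D}(v)\le v$ on $\mathbf Q[z]$, with equality at $Q$ if $D$ contains the preimage of $\{Q=0\}$.

The next three lemmas are versions of results of S. Boucksom and M. Jonsson [BJ22], of A. Thuillier [Thu07], and of S. Boucksom, C. Favre and M. Jonsson [BFJ14], respectively. We prove them in the form we need.

**Lemma 2.2.** *Let $v$ have linear growth and let $\varepsilon>0$. There is a pair $(X,D)$ such that $w=r_{X,D}(v)$ satisfies $v(Q)-w(Q)\le\varepsilon\deg Q$ for all $Q\ne0$.*

*Proof.* Fix a monomial order refining the degree. For $w\in\mathrm{Val}$ with $w\le v$ on $\mathbf Q[z]$, let $G_w(\alpha)$ be the largest value of $w$ on a polynomial with leading monomial $z^\alpha$. It exists because $w$ takes finitely many values on each $\mathcal P_m\setminus\{0\}$. The function $G_w$ is superadditive, and $w(z^\alpha)\le G_w(\alpha)\le C|\alpha|$.

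For such a function, the limit $\gamma_w(x)=\lim_m G_w(\lfloor mx\rfloor)/m$ exists on $\mathbf R_{>0}^n$, and it is homogeneous and concave. This is the multidimensional Fekete lemma (*cf.* [Zah75], [WN14, §3]). Put $s_m(w)=\sum_{|\alpha|\le m}G_w(\alpha)$. By dominated convergence,
$$\frac{s_m(w)}{m^{n+1}}\longrightarrow I(w):=\int_{x_i>0,\ \sum x_i<1}\gamma_w(x)\,dx.$$

Choose polynomials $Q_\alpha$ realizing the $G_v(\alpha)$. By resolution of singularities, there are retractions $w_j$ of $v$ that agree with $v$ on the $z_i$ and on the $Q_\alpha$ with $|\alpha|\le j$. If $\alpha$ has positive entries and $l|\alpha|\le j$, then
$$G_v(l\alpha)/l\le\gamma_{w_j}(\alpha)\le\gamma_v(\alpha).$$
So $\gamma_{w_j}\to\gamma_v$ at rational points, hence everywhere by concavity. These functions are uniformly bounded on the simplex, so $I(w_j)\to I(v)$.

Now suppose that $w\le v$ on $\mathbf Q[z]$ and that $v(Q)-w(Q)>\varepsilon q$ for some $Q$ of degree $q$. Take $m=2lq$. Choose a basis $(e_i)$ of $\mathcal P_m$ adapted to the filtrations defined by both $v$ and $w$. Counting leading monomials in each step of these filtrations gives
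$$s_m(v)-s_m(w)=\sum_i\big(v(e_i)-w(e_i)\big).$$
We have $v-w\ge\varepsilon m/2$ on the nonzero elements of $Q^l\mathcal P_{m/2}$. This subspace therefore meets trivially the span of those $e_i$ for which $v(e_i)-w(e_i)<\varepsilon m/2$. Hence $s_m(v)-s_m(w)\ge(\varepsilon m/2)\dim\mathcal P_{m/2}$, and
$$I(v)-I(w)\ge\frac{\varepsilon}{2^{n+1}n!}.$$
This cannot happen for $w=w_j$ with $j$ large. ∎

**Lemma 2.3.** *Let $v\in\mathrm{Val}$ and $w=r_{X,D}(v)$. There is a continuous path $(v_\lambda)_{\lambda\in[0,\infty]}$ from $w$ to $v$ in $\mathrm{Val}$ such that $w\le v_\lambda\le v$ on $\mathbf Q[z]$.*

*Proof.* Let $\mathcal O$ be the local ring of $X$ at the centre of $v$, and let $t_1,\dots,t_r$ be equations of the components of $D$ through that centre. Complete them with units $t_{r+1},\dots,t_n$ into a system of étale coordinates. For $f\in\mathcal O$, put $f^{[\alpha]}=t^\alpha\partial_t^\alpha f/\alpha!$. The map $f\mapsto\sum f^{[\alpha]}\tau^\alpha$ is a ring homomorphism. By Gauss's lemma,
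$$v_\lambda(f)=\min_\alpha\big(v(f^{[\alpha]})+\lambda|\alpha|\big)$$
defines a valuation for each $\lambda>0$. For fixed $f\ne0$, this quantity is continuous and nondecreasing in $\lambda$, and equals $v(f)$ for large $\lambda$. Its limit at $0$ is $\inf_\alpha v(f^{[\alpha]})$.

We show that this limit is $w(f)$. The filtration of $\mathcal O$ by $w$ consists of ideals generated by monomials in $t_1,\dots,t_r$. Its graded ring is $\overline{\mathcal O}[t_1,\dots,t_r]$, where $\overline{\mathcal O}=\mathcal O/(t_1,\dots,t_r)$. The operators $t_i\partial/\partial t_i$ preserve the filtration, so $v(f^{[\alpha]})\ge w(f^{[\alpha]})\ge w(f)$.

Conversely, a polynomial in the $t_i\partial/\partial t_i$, $i\le r$, isolates one term $ct^\beta$ of the initial form of $f$. As the characteristic is $0$, some iterated derivative of $c$ with respect to $t_{r+1},\dots,t_n$ is a unit of $\overline{\mathcal O}$. The ideal generated by the $f^{[\alpha]}$ thus contains an element whose initial form is a unit times $t^\beta$. Its value under $v$ is $w(f)$.

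Finally, every polynomial has the form $f/t^\beta$ with $f\in\mathcal O$, and $w$, $v_\lambda$, $v$ agree on the $t_i$. ∎

**Lemma 2.4.** *For each cone of $\mathrm{QM}(X,D)$, there is $C$ such that $a\mapsto w_a(Q)$ is $(C\deg Q)$-Lipschitz for every $Q\ne0$.*

*Proof.* Complete the equations $t_1,\dots,t_r$ with functions that induce a transcendence basis of the function field of the stratum. On $\mathbf Q[t]$, the valuation $w_a$ is monomial with weights $(a,0)$. In the equation given by Lemma 2.1, two terms have the same value. So $w_a(Q)$ is the value at $a$ of one of finitely many linear forms, each of norm $O(\deg Q)$. A continuous selection from these forms on a convex set is Lipschitz with the same bound. ∎

**Proposition 2.5.** *Let $v$ have linear growth and let $\varepsilon>0$. There are a connected set $\Gamma\subset\mathrm{Val}$ containing $v$ and a neighbourhood $U$ of $v$ such that:*

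*i) $|w(Q)-v(Q)|\le\varepsilon\deg Q$ for all $w\in\Gamma$ and $Q\ne0$;*

*ii) for every $u\in U$, there is $w\in\Gamma$ with $u\ge w$ on $\mathbf Q[z]$.*

*Proof.* Choose $(X,D)$ by Lemma 2.2 with $\varepsilon/2$. Let $\Gamma_0$ be the union of small balls about $r_{X,D}(v)$ in the cones that contain it. This is a connected neighbourhood of $r_{X,D}(v)$ in $\mathrm{QM}(X,D)$. Let $\Gamma$ be the union of $\Gamma_0$ and the path of Lemma 2.3. Then i) holds by Lemma 2.4, and ii) holds with $U=r_{X,D}^{-1}(\Gamma_0)$. ∎

### 2.2. An openness theorem

**Theorem 2.6.** *Let $\mathcal A\subset\mathbf Q[z]$ be a subalgebra containing $h,hz_1,\dots,hz_n$ for some $h\neq0$. Let $v$ be a valuation of linear growth that is nonnegative on $\mathcal A$. Suppose that there is $C_1$ such that*
$$\dim_{\mathbf Q}\mathcal A/\{P\in\mathcal A:v(P)\ge k\}\le C_1k^n\quad\text{for all integers }k\ge1.$$
*Then $v$ has a neighbourhood $U$ such that $u(P)\ge v(P)/2$ for all $u\in U$ and $P\in\mathcal A$.*

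*Proof.* Let $C_0$ be such that $|v(Q)|\le C_0\deg Q$ for all $Q\neq0$, and put $d=1+\deg h$. Choose positive integers
$$\ell>2(C_0+2)d+4,\qquad A\ge n!\,C_1\ell^n.$$
Apply Proposition 2.5 with $\varepsilon=1/(8d(A+1)^3)$. Let $\eta$ be the least nonnegative number such that
$$w(P)\ge v(P)/2-\eta\deg P\qquad\text{for all }w\in\Gamma,\ P\in\mathcal A\setminus\{0\}.\tag{1}$$
We have $\eta\le\varepsilon\le1$, and it is enough to prove that $\eta=0$. We suppose that $\eta>0$ and show that (1) also holds with $\eta/2$.

Let $P\in\mathcal A$ be nonconstant. Replacing $P$ by a power, we may assume that $x=A(v(P)+\eta\deg P)$ is at least $1$. Put $m=\lceil x\rceil\le2x$.

The space $h^m\mathcal P_m$ lies in $\mathcal A$, and $(A+1)\dim\mathcal P_m>C_1(\ell m)^n$. So there are $G_0,\dots,G_A\in h^m\mathcal P_m$, not all zero, such that
$$\Theta=\sum_{a=0}^AG_aP^a\quad\text{satisfies}\quad v(\Theta)\ge\ell m.$$
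The degree of $\Theta$ is at most $dm+A\deg P$. By (1), every $w\in\Gamma$ satisfies
$$w(\Theta)\ge(\ell/2-d-1)m>\big((C_0+1)d+1\big)m.$$
This is also true if $\Theta=0$.

Let $w\in\Gamma$ with $w(P)\le v(P)$. Every nonzero term $G_aP^a$ has value at most $(C_0+1)dm+Av(P)$, which is less than $w(\Theta)$. So two nonzero terms, with indices $a<b$, have the same value. By property i) of $\Gamma$,
$$\left|w(P)-\frac{v(G_a)-v(G_b)}{b-a}\right|\le2\varepsilon dm.$$
The values $w(P)$ that do not exceed $v(P)$ are therefore covered by at most $(A+1)^2/2$ intervals of length $4\varepsilon dm$.

Since $\Gamma$ is connected, $\{w(P):w\in\Gamma\}$ is an interval containing $v(P)$. Hence, for all $w\in\Gamma$,
$$v(P)-w(P)\le2\varepsilon dm(A+1)^2\le\tfrac12\big(v(P)+\eta\deg P\big).$$
This is (1) with $\eta/2$, which contradicts the minimality of $\eta$. ∎

## 3. A finiteness theorem

We now apply Theorem 2.6 to small integer polynomials. The dimension bound comes from a form of Siegel's lemma (§3.1), and finiteness then follows by compactness (§3.2).

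Let $K\Subset K'$ be nonempty compact subsets of $\mathbf C^n$.

### 3.1. A Siegel lemma

The following combines the box principle with Kolmogorov's entropy estimate for holomorphic functions (*cf.* [KT59]).

**Lemma 3.1.** *There is $C$ with the following property. Let $k\ge1$ be an integer, and let $P_1,\dots,P_M$ be polynomials of norm at most $1$ on $K'$, with $M\ge Ck^n$. Then there are integers $c_i$, not all zero, such that $|c_i|\le e^k$ and $\|\sum c_iP_i\|_K\le e^{-k}$.*

*Proof.* We may assume that $C\ge3$ and $M=\lceil Ck^n\rceil$. Implied constants will depend only on $K$ and $K'$. Cover $K$ by finitely many polydiscs of radius $r$ such that the concentric closed polydiscs of radius $er$ lie in $K'$.

There are at least $e^{kM}$ tuples of integers with $0\le c_i\le e^k$. At each centre $a$, the Taylor coefficients of $\sum c_iP_i$ in the variable $(z-a)/(er)$ are bounded by $Me^k$. On the polydisc of radius $r$, the terms of degree greater than $T$ contribute $O(Me^{k-T/2})$. This is at most $e^{-k}/4$ for some integer $T$ with $k+\log M\le T=O(k\log C)$.

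Sort the $O(T^n)$ remaining coefficients into boxes of diameter $e^{-k}/(2(T+1)^n)$. There are $\exp O(T^{n+1})$ possible outcomes. For large $C$, this is less than $e^{kM}$ for every $k$. The difference of two tuples with the same outcome has the required properties. ∎

### 3.2. The valuative hull

Let $\mathcal V$ be the space of semivaluations $u:\mathbf Q[z]\to\mathbf R\cup\{+\infty\}$ that are trivial on $\mathbf Q$, with the topology of pointwise convergence. Put
$$N(K)=\{u\in\mathcal V:u(P)\ge-\log\|P\|_K\text{ for all }P\in\mathbf Z[z]\}.$$
In the language of [Ber90], this is the part of the polynomial hull of $K$, taken in the analytic affine space over $\mathbf Z$, that lies over the trivial absolute value.

**Proposition 3.2.** *There is an open set $\mathcal U\supset N(K)$ in $\mathcal V$ such that $u(P)\ge-\frac12\log\|P\|_{K'}$ for all $u\in\mathcal U$ and $P\in S(K')$.*

*Proof.* We may assume that $S(K')\ne\{0\}$. Let $\mathcal A$ be the $\mathbf Q$-span of the integer polynomials of norm at most $1$ on $K'$. It is an algebra. It contains $h,hz_1,\dots,hz_n$ when $h$ is a large power of a nonzero element of $S(K')$.

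Choose $\delta\in(0,1)$ with $K_\delta\Subset K'$. For $u\in\mathcal V$, put
$$u^+(P)=\min_\alpha\big(u(P_\alpha)+|\alpha|\log(1/\delta)\big).$$
This is a semivaluation, by Gauss's lemma. If $P\ne0$, one of the $P_\alpha$ is a nonzero constant, so $u^+(P)\le\log(1/\delta)\deg P$. Thus $u^+$ is a valuation of linear growth. The map $u\mapsto u^+$ is continuous from $\mathcal V$ to $\mathrm{Val}$, and $u\ge u^+$ on $\mathbf Q[z]$.

Let $u_0\in N(K)$ and $v=u_0^+$. Cauchy's inequalities give $v(P)\ge-\log\|P\|_{K_\delta}$ for $P\in\mathbf Z[z]$. In particular, $v\ge0$ on $\mathcal A$. By Lemma 3.1, applied to $K_\delta\Subset K'$, any family of at least $Ck^n$ integer polynomials of norm at most $1$ on $K'$ is linearly dependent modulo $\{v\ge k\}$.

Theorem 2.6 therefore applies to $v$. For $u$ in a neighbourhood of $u_0$ and all $P\in S(K')$, it gives
$$u(P)\ge u^+(P)\ge v(P)/2\ge-\tfrac12\log\|P\|_{K'}.\qquad∎$$

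**Theorem 3.3.** *Suppose that $S(K')\ne\{0\}$. There are a finite family $g$ of nonzero elements of $S(K)$ and a number $s>0$ such that, for every $w\in\mathrm{Val}$ with $w(g):=\min_iw(g_i)\ge0$ and every nonzero $P\in S(K')$,*
$$w(P)\ge s\,w(g)\log\frac1{\|P\|_{K'}}.\tag{2}$$
*In particular, every element of $S(K')$ is integral over $\mathbf Q[g]$. These statements remain true for any larger finite family.*

*Proof.* Take nonzero integer polynomials $P_1,\dots,P_r$, including the coordinates, and nonzero rational numbers $c_i>\log\|P_i\|_K$. By Tychonoff's theorem, the set
$$W=\{u\in\mathcal V:u(P_i)+c_i\ge0\text{ for all }i\}$$
is compact. These sets form a filtered family with intersection $N(K)$. So one of them lies in the open set $\mathcal U$ of Proposition 3.2. Adding one more condition, we may assume that some $c_i$ is negative.

Let $g$ consist of the $P_i$ with $c_i<0$ together with, for each pair with $c_i<0<c_j$, one product $P_i^aP_j^b$, where $a,b$ are positive integers satisfying $ac_i+bc_j=0$. All these polynomials lie in $S(K)$.

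Suppose that $w(g)\ge0$, and put
$$\lambda=\min_{c_i<0}\frac{w(P_i)}{|c_i|}\ \ge\ \frac{w(g)}{\max_i|c_i|}.$$
Let $i$ attain the minimum. For $c_j>0$, the inequality $w(P_i^aP_j^b)\ge0$ gives $w(P_j)\ge-\lambda c_j$. Thus $w(P_j)+\lambda c_j\ge0$ for every $j$.

If $\lambda>0$, then $w/\lambda\in W\subset\mathcal U$, which gives (2) with $s=1/(2\max|c_i|)$. If $\lambda=0$, then $w(g)=0$ and $w$ is nonnegative on the coordinates, so (2) holds again.

Integrality follows from the valuative criterion, for which discrete valuations suffice because $\mathbf Q[g]$ is noetherian. Enlarging $g$ can only decrease $w(g)$. ∎

## 4. Extension across the kernel

Theorem 3.3 makes small polynomials regular on a model, but gives no bound on them near the points added at infinity. This section supplies that bound.

**Theorem 4.1.** *Let $K\Subset K'$, with $K$ stable under conjugation and $S(K')\ne\{0\}$. There are a finite family $g$ in $S(K)$, with model $B$, and a neighbourhood $V$ of $\Sigma_g$ in $B(\mathbf C)$ such that every $P\in S(K')$ lies in $\mathcal O(B)$ and satisfies $|P|\le1$ on $V$.*

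We first work at a smooth point (§4.1), then deduce the general case (§4.2). Since $S(K')$ is stable under powers, any bound that is uniform in $P$ can be replaced by $1$.

Choose $\delta>0$ with $K_{3\delta}\subset K'$, and $h\ne0$ with $h,hz_1,\dots,hz_n\in S(K')$. Let $g$ and $s$ be given by Theorem 3.3 for $K\Subset K_\delta$, and let $B$ be the associated model. Then
$$S(K')\subset S(K_{2\delta})\subset S(K_\delta)\subset\mathcal O(B).$$
In particular, $B$ has function field $\mathbf Q(z)$.

### 4.1. Expansions at a smooth point

Let $X\to B$ be a birational morphism of $\mathbf Q$-varieties. Let $\xi$ be a smooth closed point of $X$ at which $g$ vanishes. Let $L$ be its residue field, and let $t_1,\dots,t_n\in\mathbf Q(z)$ be regular parameters at $\xi$. The completed local ring is $L[[t]]$. We write $\nu(f)$ for the order of a series $f$ and $\operatorname{in}f$ for its homogeneous part of lowest degree.

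By Lemma 2.1, the valuation $\nu$ has linear growth. Since $\nu(g)\ge1$, inequality (2) gives
$$\nu(P)\ge s\log(1/\|P\|_{K_\delta})\qquad\text{for }P\in S(K_\delta).\tag{3}$$

Fix an embedding $L\subset\mathbf C$. We denote by $\mathrm M$ the Mahler measure, that is, the geometric mean of the modulus on the unit torus. It is multiplicative. For polynomials of degree $O(m)$ in a fixed number of variables, it agrees with the largest modulus of a coefficient up to a factor $e^{O(m)}$.

**Lemma 4.2.** *There is $C$ such that $\mathrm M(\operatorname{in}\Psi)\le e^{C(\nu(\Psi)+1)}$ for all nonzero $\Psi\in S(K_{2\delta})$.*

*Proof.* Choose $C_0$ such that $\nu\le C_0m$ on $h^m\mathcal P_m\setminus\{0\}$ for all $m$. Choose an integer $\ell>(C_0+1)/s$, then an integer $A$ large in terms of $\ell$. Put $m=A(\nu(\Psi)+1)$. Implied constants will not depend on $\Psi$.

Apply Lemma 3.1 to $K_\delta\Subset K_{2\delta}$, with $k=\ell m$, and to the polynomials $h^mz^\beta\Psi^a$ with $|\beta|\le m$ and $0\le a\le A$. We get polynomials $G_a=\sum_\beta c_{a\beta}h^mz^\beta$, not all zero, with integers $|c_{a\beta}|\le e^{\ell m}$, such that
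$$\Big\|\sum_aG_a\Psi^a\Big\|_{K_\delta}\le e^{-\ell m}.$$
By (3), this sum has order greater than $(C_0+1)m$, whereas each nonzero term has order at most $(C_0+1)m$. So the initial forms of the terms of lowest order cancel. If $I$ is the set of their indices, the nonzero polynomial
$$\Phi(t,Y)=\sum_{a\in I}(\operatorname{in}G_a)\,Y^a$$
factors as $(Y-\operatorname{in}\Psi)\,\Phi_1$ in $L[t,Y]$.

The series $f=h,hz_1,\dots,hz_n$ converge under every embedding of $L$, and they are algebraic. By Eisenstein's theorem, there is an integer $q\ge1$ such that each $qf(qt)$ has algebraic integer coefficients. Now $G_a$ is a form of degree $m$ in these series, with integer coefficients of size $e^{O(m)}$, and $\nu(G_a)=O(m)$ when $G_a\ne0$. So the coefficients of $\Phi$ have denominators and conjugates bounded by $e^{O(m)}$. Taking norms, we see that the nonzero ones have modulus at least $e^{-O(m)}$.

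The polynomials $\Phi$ and $\Phi_1$ have degree $O(m)$ and the same leading coefficient in $Y$. Hence $\mathrm M(\Phi)\le e^{O(m)}$ and $\mathrm M(\Phi_1)\ge e^{-O(m)}$. By Jensen's formula,
$$\mathrm M(\operatorname{in}\Psi)\le\mathrm M(Y-\operatorname{in}\Psi)=\mathrm M(\Phi)/\mathrm M(\Phi_1)\le e^{O(m)}.\qquad∎$$

To bound the other homogeneous parts, we turn each of them into an initial form. Let $E=\sum t_i\,\partial/\partial t_i$, viewed as a derivation of $\mathbf Q(z)$, and put $\binom Ej=E(E-1)\cdots(E-j+1)/j!$.

**Lemma 4.3.** *There is a nonzero $\Delta\in S(K_{2\delta})$ such that $\Delta^j\binom EjP\in S(K_{2\delta})$ for all $P\in S(K')$ and $j\ge0$.*

*Proof.* The map
$$\varphi=\sum_j\tau^j\binom Ej=\exp\big(E\log(1+\tau)\big)$$
is a ring homomorphism $\mathbf Q(z)\to\mathbf Q(z)[[\tau]]$ that sends $t_i$ to $(1+\tau)t_i$. Write $\varphi(z)=z+\zeta$, and $t_i=p_i/q_i$ with $p_i,q_i\in\mathbf Z[z]$. Then
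$$p_i(z+\zeta)\,q_i(z)=(1+\tau)\,p_i(z)\,q_i(z+\zeta).$$
This system has the form $\mathsf J\zeta=\tau a(\zeta)+b(\zeta)$. Here $a$ and $b$ are polynomial maps with coefficients in $\mathbf Z[z]$, and $b$ has no terms of degree less than $2$. The matrix $\mathsf J=(q_i^2\,\partial t_i/\partial z_j)$ has entries in $\mathbf Z[z]$ and determinant $d\ne0$.

Substituting $\tau=d^2\tau'$ and $\zeta=d\zeta'$ gives
$$\zeta'=\operatorname{adj}(\mathsf J)\big(\tau'a(d\zeta')+d^{-2}b(d\zeta')\big).$$
The right side has coefficients in $\mathbf Z[z]$. By iteration, the unique solution without constant term has entries in $\mathbf Z[z][[\tau']]$. By the implicit function theorem with parameters, there is $r>0$ such that this solution converges, and all entries of $d\zeta'$ have modulus at most $\delta$, for $z\in K_{2\delta}$ and $|\tau'|\le r$.

The coefficient of $\tau'^j$ in $P(z+d\zeta')$ is $d^{2j}\binom EjP$. It is therefore an integer polynomial, and its norm on $K_{2\delta}$ is at most $r^{-j}\|P\|_{K'}$. Take $\Delta=h^cd^2$ with $c$ large. ∎

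**Proposition 4.4.** *Every complex point of $X$ above $\xi$ has a neighbourhood on which $|P|\le1$ for all $P\in S(K')$.*

*Proof.* Use the corresponding embedding of $L$. Write $P=\sum_jP^{(j)}$ in $L[[t]]$, with $P^{(j)}$ homogeneous of degree $j$. Then $\binom EjP=\sum_{l\ge j}\binom ljP^{(l)}$.

If $P^{(j)}\ne0$, the polynomial $\Delta^j\binom EjP$ has order $j(1+\nu(\Delta))$ and initial form $(\operatorname{in}\Delta)^jP^{(j)}$. Lemmas 4.2 and 4.3 give $\mathrm M(P^{(j)})\le e^{O(j+1)}$, uniformly in $P$. The coefficients of $P^{(j)}$ satisfy a bound of the same form. So the polynomials $P$ are uniformly bounded on a small polydisc in the chart $t$. ∎

### 4.2. The general case

It remains to pass from a blow-up down to $B$. The argument is an elementary instance of the descent of convergence studied by A. Gabrielov [Gab73].

*Proof of Theorem 4.1.* We may assume that $\Sigma_g\ne\emptyset$. By Noether normalization, some rational linear forms $u_1,\dots,u_n$ in the $g_i$ define a finite morphism $u:B\to\mathbf A^n$. It sends $\Sigma_g$ to $0$.

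Choose a ball $V_0$ about $0$ such that each component of $u^{-1}(V_0)$ contains exactly one point of $u^{-1}(0)$. Let $V'$ be the union of the components that meet $\Sigma_g$. Then $V'\to V_0$ is a finite branched covering, of degree $\mu$ say.

Put $\beta(y)=(y_1,y_1y_2,\dots,y_1y_n)$, and define $y_1,\dots,y_n\in\mathbf Q(z)$ by $\beta(y)=u$. Let $X$ be the normalization of $\operatorname{Spec}\mathbf Q[y]$ in $\mathbf Q(z)$. It comes with a finite morphism $y:X\to\mathbf A^n$ and a birational morphism $\rho:X\to B$, which is an isomorphism over $\{u_1\ne0\}$.

The singular locus of $X$ has codimension at least $2$. So there is a rational point $y^0$ of $\{y_1=0\}$ whose preimages in $X$ are all smooth. Those preimages that lie in $\rho^{-1}(V')$ map into $\Sigma_g$, and Proposition 4.4 applies to them. As $y$ is proper, there is a polydisc $D$ about $y^0$, with $\beta(D)\subset V_0$, such that
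$$|P|\le1\ \text{ on }\rho^{-1}(V')\cap y^{-1}(D)\qquad\text{for all }P\in S(K').$$

Let $T_P$ be the trace of $P$ along $V'\to V_0$. It is holomorphic on $V_0$. We have $|T_P\circ\beta|\le\mu$ on $D\setminus\{y_1=0\}$, hence on $D$. Expanding $T_P=\sum T_j$ into homogeneous polynomials gives
$$T_P(\beta(y))=\sum_jy_1^j\,T_j(1,y_2,\dots,y_n).$$
By Cauchy's inequalities, the polynomial $T_j(1,y_2,\dots,y_n)$ is bounded by $\mu C^j$ on a fixed polydisc. As its degree is at most $j$, its coefficients are bounded by $\mu C'^j$. The constants do not depend on $P$. Hence $|T_P|\le2\mu$ on a ball $V_1\subset V_0$ about $0$ that does not depend on $P$.

Apply this to all powers of $P$. The power sums of the values of $P$ on any fibre of $V'$ above $V_1$ are bounded, so these values have modulus at most $1$. Take $V=V'\cap u^{-1}(V_1)$. ∎

## 5. The approximation theorem

In this final section we prove that the criterion is necessary (§5.1), then state it for open sets and recover the classical case (§5.2).

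Let $K\subset\mathbf C^n$ be a nonempty compact set, stable under conjugation.

### 5.1. Necessity of the criterion

**Proposition 5.1.** *Let $K\Subset K'$. There is a finite family in $S(K)$ such that the model $B$ defined by any finite family $g\subset S(K)$ containing it has the following properties:*

*i) $S(K')\subset\mathcal O(B)$;*

*ii) there is a neighbourhood $W$ of $K_B$ on which $|P|\le1$ for all $P\in S(K')$;*

*iii) for every $k$, all integer polynomials of sufficiently small norm on $K'$ lie in $\mathfrak a^k$.*

*Proof.* There is nothing to prove if $S(K')=\{0\}$. Otherwise, choose $\delta\in(0,1)$ with $K_{2\delta}\subset K'$. Theorem 4.1, applied to $K_\delta\Subset K'$, gives a family $g^0\subset S(K_\delta)$, a model $B_0$, and a neighbourhood $V$ of $\Sigma_{g^0}$.

Let $g$ contain both $g^0$ and the family given by Theorem 3.3 for $K\Subset K_\delta$. Then $S(K_\delta)\subset\mathcal O(B)$, which proves i). There is also a natural morphism $B\to B_0$.

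For ii), it suffices to find a uniform bound near each point $b\in K_B$. We distinguish two cases.

- Suppose that $g^0(b)=0$. Then the preimage of $V$ is a neighbourhood of $b$ on which the bound holds.

- Suppose that some member of $g^0$ does not vanish at $b$. A large power $h$ of it satisfies $\|h\|_{K_\delta}\le\delta$ and $hz_i\in S(K_\delta)$ for all $i$. So $\pi$ is an isomorphism over $\{h\ne0\}$, and $b=\pi(a)$ for some $a\in\mathbf C^n$. For $P\in S(K')$, Cauchy's inequalities give $h^{|\alpha|}P_\alpha\in S(K_\delta)\subset\mathcal O(B)$. Since $b\in K_B$, we obtain $|P_\alpha(a)|\le|h(a)|^{-|\alpha|}$. Thus $|P|\le2^n$ on the polydisc of centre $a$ and radius $|h(a)|/2$.

Taking powers replaces the bound by $1$, which proves ii).

For iii), inequality (2) and the valuative criterion show that $P$ lies in the integral closure $\overline{\mathfrak a^l}$ as soon as $\|P\|_{K_\delta}\le e^{-l/s}$. Since $\mathcal O(B)$ is a domain of finite type over a field, there is $c$ with $\overline{\mathfrak a^{k+c}}\subset\mathfrak a^k$ for all $k$. This is Rees's theorem (*cf.* [HS06, Chapter 9]). ∎

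**Theorem 5.2.** *Let $K\Subset K'$, and let $B$ be a model as in Proposition 5.1. Every uniform limit on $K'$ of integer polynomials coincides near $K$ with $Q+F\circ\pi$, for some $Q\in\mathbf Z[z]$ and some admissible function $F$ on $B$.*

*Proof.* Let $P_j\to f$ uniformly on $K'$. Discarding finitely many terms, we may assume that $P_j-P_0\in S(K')$ for all $j$. Put $Q=P_0$. We may also take $W$ open and stable under conjugation.

If $P\in\mathbf Z[z]$ has norm less than $1/M$ on $K'$, with $M$ a positive integer, then $MP\in S(K')$, so $|P|\le1/M$ on $W$. The sequence $P_j-Q$ is therefore uniformly Cauchy on $W$. Its limit $F$ is real and holomorphic. We have $f=Q+F\circ\pi$ on $K'\cap\pi^{-1}(W)$, which is a neighbourhood of $K$.

Fix $k$. By iii), there is $j$ such that $P_i-P_j\in\mathfrak a^k$ for all $i\ge j$. Let $b\in J_B$. By Proposition 1.6, $\mathfrak a\subset\mathfrak m_b$. Ideals of $\mathcal O_b$ are closed under uniform convergence on a neighbourhood of $b$. Letting $i\to\infty$, we get
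$$F-(P_j-Q)\in\mathfrak m_b^k.$$
Since $P_j-Q\in\mathcal O(B)_{\mathbf Z}$, the function $F$ is admissible. ∎

Together with Theorem 1.7, this proves the theorem stated in the introduction.

### 5.2. Consequences

**Corollary 5.3.** *Let $\Omega\subset\mathbf C^n$ be open and stable under conjugation. Let $(K^j)$ be an exhaustion of $\Omega$ by nonempty compact sets that are stable under conjugation. There are models $\pi_j:\mathbf A^n\to B_j$ of the $K^j$ with the following property. A function $f\in\mathcal O(\Omega)$ lies in the closure of $\mathbf Z[z]$ if, and only if, for every $j$ it has the form $Q_j+F_j\circ\pi_j$ near $K^j$, with $Q_j\in\mathbf Z[z]$ and $F_j$ admissible on $B_j$.*

*Proof.* Apply Theorem 5.2 to a compact neighbourhood of $K^j$ in $\Omega$. The converse follows from Theorem 1.7. ∎

**Corollary 5.4.** *Suppose that finitely many elements of $S(K)$ define a finite morphism on $\mathbf A^n_{\mathbf Q}$. Let $\widehat K$ be the polynomial hull of $K$, and let $J$ be the set of points of $\overline{\mathbf Z}^n$ whose conjugates all lie in $\widehat K$. Then $J$ is finite. A germ along $K$ is approximable near $K$ if, and only if, it extends to a real holomorphic function near $\widehat K$ that integer polynomials interpolate to every order on $J$.*

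*Proof.* Include these elements in $g$. Then $B=\mathbf A^n$, $\mathcal O(B)_{\mathbf Z}=\mathbf Z[z]$, $K_B=\widehat K$ and $J_B=J$. ∎

For $n=1$, the hypothesis holds whenever $S(K)\ne\{0\}$, and we recover the theorem recalled at the beginning of the introduction.
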